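\documentclass{amsart}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\om{\omega}
\def\E{\mathbb E}
\def\ii{\mathrm i}

\begin{document}

\title[Real roots of fully packed loop polynomials]
{On the real root conjecture of Fonseca and Nadeau for fully packed loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonseca and Nadeau conjectured that all real roots of the polynomials counting
fully packed loop configurations with nested arches are negative integers.
We prove this when the Young diagram of the matching is a hook or has two rows,
and for the families with a quartic factor that they left undecided.
We also show that the conjecture is sharp: non-real roots accumulate at $-1/2$,
and its analogue is false for every loop weight larger than $1$.
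The conjecture for arbitrary matchings remains open.
\end{abstract}

\maketitle

\section{Introduction}

A {\it fully packed loop configuration} (FPL) of size $n$ is a subgraph of the
square grid on $n\times n$ vertices, together with its $4n$ external edges, which
contains every second external edge and has degree two at every vertex. Its paths
join the $2n$ selected external edges in pairs, and so determine a non-crossing
matching. We write $A_\pi$ for the number of FPLs with matching $\pi$. This number
does not change when $\pi$ is rotated or reflected, as Wieland \cite{Wie} showed.

Let $(\pi)_t$ be the matching obtained by surrounding $\pi$ with $t$ nested arches.
Zuber \cite{Zub} predicted that $A_{(\pi)_t}$ is a polynomial $A_\pi(t)$ in $t$, and
this is now a theorem \cite{CKLN,FZ}; see also \cite{Aig}. Fonseca and Nadeau
\cite{FN} computed these polynomials for all matchings with at most eight arches and
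made several conjectures about them. The one on their values at negative integers was
taken up by Fonseca \cite{Fon}. Our subject is the first one, which says that all
real roots of $A_\pi(t)$ are negative integers and prescribes their multiplicities
(Conjecture~\ref{conj} below).

Matchings correspond to Young diagrams. For a rectangle, $A_\pi(t)$ is given by
MacMahon's formula \cite{DZZ}, and the conjecture can be read off. For a rectangle
with one or two extra boxes there are formulas of Caselli and Krattenthaler
\cite{CK}, containing a quadratic or a quartic factor. Fonseca and Nadeau checked
that the quadratic has no real roots, and recorded in a footnote that they had not
proved the same for the quartics \cite[Sec.~3.2.1]{FN}. There is also a determinant
formula for matchings with four sets of nested arches \cite{DZZ2}, but it does not
locate the roots.

We do not prove the conjecture in general. Our main result, Theorem~\ref{hook},
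proves it for all hooks. In the families just mentioned the factor that must be
shown to have no real roots has degree at most four; for hooks its degree is
unbounded. Hooks also show that the conjecture cannot be strengthened in two natural
ways. First, $A_\pi(t)$ is the case $\tau=1$ of a polynomial $\Psi_\pi(\tau,t)$
depending on a loop weight $\tau$. We prove that, for fixed $\tau>0$, the statement
of the conjecture holds for all hooks if and only if $\tau\le1$
(Theorems~\ref{hook} and~\ref{fail}). Second, at $\tau=1$ the non-real roots come
arbitrarily close to the non-integer point $-1/2$ (Theorem~\ref{acc}). Finally, we
settle the diagrams with two rows and the quartics (Theorems~\ref{tworow}
and~\ref{quartic}).

The proof for hooks starts from a double contour integral, obtained from the
exchange relations by the method of Di~Francesco and Zinn-Justin \cite{DZ2}. On an
interval containing all the integer roots, we write the remaining factor as an
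average of Taylor polynomials of a binomial series. These are positive inside the
disc of convergence, and this is where the condition $\tau\le1$ comes from. A
difference equation then extends positivity to the whole real line.

Section~\ref{prel} contains the notation and the known results that we use. Hooks
are treated in Section~\ref{sechook}, sharpness in Section~\ref{secsharp}, and the
other families in Section~\ref{secother}.

\section{Preliminaries}\label{prel}

A {\it matching of size $n$} is a non-crossing perfect matching of
$\{1,\dots,2n\}$. We encode it by a word with a letter $U$ at the left end and a
letter $D$ at the right end of each arch. If the letters $U$ of $\pi$ are in
positions $a_1<\dots<a_n$, then its {\it Young diagram} $Y(\pi)$ has rows of lengths
$a_i-i$. Reflecting $\pi$ transposes $Y(\pi)$. A {\it little arch} is an arch
$\{l,l+1\}$. For a number $x$, we put $(x)_m=x(x+1)\cdots(x+m-1)$.

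For $1\le h<n$, let $m_h(\pi)$ be half the number of arches with exactly one end in
$\{h+1,\dots,2n-h\}$.

\begin{conj}[\sc Fonseca and Nadeau]\label{conj}
The polynomial $A_\pi(t)$ is the product of $\prod_{h=1}^{n-1}(t+h)^{m_h(\pi)}$ and
a polynomial without real roots.
\end{conj}

Reflecting $\pi$ changes neither $A_\pi(t)$ nor the $m_h(\pi)$, and adding an outer
arch shifts both by one. Hence the truth of the conjecture depends only on $Y(\pi)$,
up to transposition.

We need the following special case of the second description of $m_h(\pi)$ given in
\cite[Theorem~3.1]{FN}. Give the box of $Y(\pi)$ in row $x$ and column $y$ the label
$n+1-x-y$, and decompose $Y(\pi)$ by repeatedly removing its south-east rim.

\begin{lem}\label{rim}
Suppose that in each rim the smallest label occurs at one of the two ends. Then
$m_h(\pi)$ is the number of rims for which $h$ lies weakly between the labels of the
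two ends.
\end{lem}

Next we recall the polynomial solution of the quantum Knizhnik--Zamolodchikov
equation \cite{DZ1,DZ2}. Let $\om\ne0,\pm1$, and put
\[
\tau=-\om-\om^{-1},\qquad [x,y]=\om x-\om^{-1}y,\qquad
\partial_lf=\frac{s_lf-f}{z_{l+1}-z_l},
\]
where $s_l$ exchanges the variables $z_l$ and $z_{l+1}$. Let $e_l$ be the map on
matchings which joins $l$ to $l+1$ and joins their former partners to each other.
There are polynomials $\Psi_\pi(z_1,\dots,z_{2n})$, indexed by the matchings of size
$n$, with the following properties. For the matching $U^nD^n$ the polynomial is
\begin{equation}\label{base}
\Psi_0=\prod_{1\le i<j\le n}\frac{[z_i,z_j]}{\om-\om^{-1}}
\prod_{n<i<j\le 2n}\frac{[z_i,z_j]}{\om-\om^{-1}}.
\end{equation}
Whenever $\{l,l+1\}$ is an arch of $\pi$,
\begin{equation}\label{exch}
[z_l,z_{l+1}]\,\partial_l\Psi_\pi=\sum_{\sigma\ne\pi,\ e_l\sigma=\pi}\Psi_\sigma .
\end{equation}
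The matchings $\sigma$ in this sum arise by reconnecting $\{l,l+1\}$ with one of
the other arches that border the region just above it.

The value $\Psi_\pi(1,\dots,1)$ is a polynomial $\Psi_\pi(\tau)$ in $\tau$. By
\cite{FZ}, there is a polynomial $\Psi_\pi(\tau,t)$ which equals
$\Psi_{(\pi)_t}(\tau)$ for all integers $t\ge0$. The link with FPLs is the
Razumov--Stroganov correspondence \cite{CS}.

\begin{thm}[\sc Cantini and Sportiello]
For every matching $\pi$ we have $A_\pi=\Psi_\pi(1)$. Consequently
$A_\pi(t)=\Psi_\pi(1,t)$.
\end{thm}

In Section~\ref{secother} we use one more formula, from \cite{DZ2,FZ}. Define $u_m$
for all integers $m$ by $u_{-1}=0$, $u_0=1$ and $u_{m+1}=u_m-u_{m-1}$.

\begin{thm}\label{phi}
Let the letters $U$ of $\pi$ be in positions $a_1<\dots<a_n$. The coefficient of
$\prod_ix_i^{a_i-1}$ in $\prod_{i<j}(x_j-x_i)(1+x_j+x_ix_j)$ is
$\sum_\sigma C_{\pi\sigma}A_\sigma$. Here the sum is over the matchings $\sigma$ of
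size $n$ with $Y(\sigma)\subseteq Y(\pi)$, we have $C_{\pi\pi}=1$, and
\[
C_{\pi\sigma}=\prod_{\{i<j\}\in\sigma}u_{\#\{l\,:\,i\le a_l<j\}-(j-i+1)/2}.
\]
\end{thm}

\section{Proof of the conjecture for hooks}\label{sechook}

For $1\le j\le i\le n-1$, let
\[
H(i,j)=U^i\,D\,U^{n-1-i}\,D^{n-1-j}\,U\,D^j .
\]
Its Young diagram is the hook $(n-j,1^{n-1-i})$. Up to transposition, every hook
arises in this way. We use the abbreviations
\begin{gather*}
B_i(x)=\prod_{l=i+1}^{n}\frac{[z_l,x]}{z_l-x},\qquad
C_j(w)=\prod_{l=n+1}^{2n-j}\frac{[w,z_l]}{w-z_l},\\
M(x,w)=\prod_{l=1}^n\frac{[z_l,w]}{[z_l,x]}\prod_{l=n+1}^{2n}\frac{[x,z_l]}{[w,z_l]}.
\end{gather*}
Fix a sufficiently small $\varepsilon>0$, and suppose that $|z_l-1|<\varepsilon$ for
all $l$. For $1\le i,j\le n$, put
\[
I_{i,j}=\frac1{(2\pi\ii)^2}\oint_{|w-1|=2\varepsilon}\oint_{|x-1|=\varepsilon}
\frac{B_i(x)\,C_j(w)\,M(x,w)}{(x-w)\,[x,w]}\,dx\,dw .
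\]

\begin{lem}\label{int}
For $1\le j\le i\le n-1$ we have $\Psi_{H(i,j)}=\Psi_0\,I_{i,j}$.
\end{lem}

\begin{proof}
Put $\psi_{i,j}=\Psi_{H(i,j)}/\Psi_0$, and also $\psi_{n-1,n}=1$ and $\psi_{n,j}=0$.
Let $T_lf=\partial_l([z_l,z_{l+1}]f)$. For $l\ne n$, the quotient
$\Psi_0/[z_l,z_{l+1}]$ is invariant under $s_l$. Therefore \eqref{exch}, applied to
$U^nD^n$, to $H(n-1,j)$ and to $H(i,j)$, gives
\begin{align}
\psi_{n-1,n-1}&=[z_n,z_{n+1}]\,\Psi_0^{-1}\,\partial_n\Psi_0,\label{r1}\\
T_{2n-j}\,\psi_{n-1,j}&=\psi_{n-1,j-1}+\psi_{n-1,j+1}&&(2\le j\le n-1),\label{r2}\\
T_i\,\psi_{i,j}&=\psi_{i-1,j}+\psi_{i+1,j}&&(j<i\le n-1).\label{r3}
\end{align}
These equations determine all $\psi_{i,j}$, by decreasing first $j$ and then $i$.
We check that the $I_{i,j}$ satisfy the same equations and boundary conditions.

Let $\rho(z)=[z,x]/(z-x)$ and $\bar\rho(z)=[w,z]/(w-z)$. Then
\[
T_l\,\rho(z_{l+1})=1+\rho(z_l)\rho(z_{l+1}),\qquad
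T_l\,\bar\rho(z_l)=1+\bar\rho(z_l)\bar\rho(z_{l+1}).
\]
Indeed, as functions of $x$ or $w$, the two sides have the same residues at their
simple poles $z_l$ and $z_{l+1}$, and the same value at infinity. Hence
$T_iB_i=B_{i-1}+B_{i+1}$ and $T_{2n-j}C_j=C_{j-1}+C_{j+1}$. The function $M$ is
symmetric in $z_1,\dots,z_n$ and in $z_{n+1},\dots,z_{2n}$, so \eqref{r2} and
\eqref{r3} hold for the $I_{i,j}$.

For $i=n$ there is no pole inside the $x$-contour, so that $I_{n,j}=0$. For $i=n-1$
the only such pole is $x=z_n$, and we obtain
\[
I_{n-1,j}=\frac1{2\pi\ii}\oint\frac{C_j(w)}{w-z_n}
\prod_{l<n}\frac{[z_l,w]}{[z_l,z_n]}\prod_{l>n}\frac{[z_n,z_l]}{[w,z_l]}\,dw .
\]
For $j=n$ this is $1$. For $j=n-1$, the residues at $z_{n+1}$ and $z_n$ add up to
\[
\frac{[z_n,z_{n+1}]}{z_{n+1}-z_n}\left(\frac{s_n\Psi_0}{\Psi_0}-1\right),
\]
which is \eqref{r1}.
\end{proof}

From now on we write
\[
d=i-j,\qquad k=n-1-i,\qquad s=t+j,
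\]
so that the hook is $(k+d+1,1^k)$. Define
\begin{equation}\label{R}
R_{k,d}(s)=\sum_{\substack{m,e\ge0\\ m+e\le k}}\tau^{2m+2e}\,
\frac{(s+d)_m\,(s+d+1)_{m+e}\,(1-s)_e}{m!\,(m+2e+d+1)!}.
\end{equation}

\begin{lem}\label{formula}
We have
\begin{equation}\label{fact}
\Psi_{H(i,j)}(\tau,t)=\tau^{d+1}\,(t+j)(t+j+1)\cdots(t+i)\,R_{k,d}(t+j).
\end{equation}
Moreover,
\begin{equation}\label{diff}
(s+d)\,R_{k,d}(s)+(1-s)\,R_{k,d}(s-1)=\sum_{l=0}^k\tau^{2l}\,\frac{(s+d)_l^2}{l!\,(l+d)!}.
\end{equation}
\end{lem}

\begin{proof}
Adding $t$ outer arches increases $i$, $j$ and $n$ by $t$, and leaves $k$ and $d$
unchanged. Since both sides of \eqref{fact} are polynomials in $t$, it suffices to
prove it for $t=0$, that is, for $s=j$.

Put all $z_l=1$ in Lemma~\ref{int}, and substitute $u=(1-x)/[x,1]$ and
$v=(w-1)/[1,w]$. Then $1-\tau u=[1,x]/[x,1]$ and $1-\tau v=[w,1]/[1,w]$. This gives
\[
B_i=\Big(\frac{1-\tau u}{u}\Big)^{n-i},\qquad
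C_j=\Big(\frac{1-\tau v}{v}\Big)^{n-j},\qquad
M=(1-\tau u)^{-n}(1-\tau v)^{-n}.
\]
With $\kappa=\om-\om^{-1}$, we also have
\[
du=-\frac{\kappa\,dx}{[x,1]^2},\quad dv=\frac{\kappa\,dw}{[1,w]^2},\quad
u+v-\tau uv=\frac{\kappa\,(w-x)}{[x,1][1,w]},\quad
1-uv=\frac{\kappa\,[x,w]}{[x,1][1,w]}.
\]
Thus $\Psi_{H(i,j)}(\tau)$ is the coefficient $F(s)$ of $u^kv^{k+d}$ in
\begin{equation}\label{gf}
\frac{(1-\tau u)^{-s-d}\,(1-\tau v)^{-s}}{(u+v-\tau uv)(1-uv)}.
\end{equation}
Because the $x$-contour is the inner one, the first factor of the denominator is
expanded as
\[
\frac1{u+v-\tau uv}=\sum_{e\ge0}(-u)^e\,(1-\tau v)^e\,v^{-e-1}.
\]
We take the term of index $e$ here, the term $u^m$ from $(1-\tau u)^{-s-d}$, and
hence the term $(uv)^{k-m-e}$ from $(1-uv)^{-1}$. The result is
\[
F(s)=\sum_{m+e\le k}(-1)^e\,\tau^{2m+2e+d+1}\,\frac{(s+d)_m}{m!}\,
\frac{(s-e)_{m+2e+d+1}}{(m+2e+d+1)!}.
\]
Now $(-1)^e(s-e)_{m+2e+d+1}=(1-s)_e\,(s)_{d+1}\,(s+d+1)_{m+e}$. Hence
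$F(s)=\tau^{d+1}(s)_{d+1}R_{k,d}(s)$ for all $s$, which proves \eqref{fact}.

Since $1-(1-\tau u)(1-\tau v)=\tau(u+v-\tau uv)$, it follows from \eqref{gf} that
\[
F(s)-F(s-1)=\sum_{l=0}^k\tau^{2l+d+1}\,\frac{(s+d)_l\,(s)_{l+d}}{l!\,(l+d)!}.
\]
Division by $\tau^{d+1}(s)_d$ gives \eqref{diff}.
\end{proof}

For example, $j=k=\tau=1$ and $d=0$ give
$A_{UDUDUD}(t)=(t+1)(2t^2+7t+12)/6$.

\begin{thm}\label{hook}
Let $Y(\pi)$ be a hook, and let $0<\tau\le1$. Then $\Psi_\pi(\tau,t)$ is the product
of $\prod_h(t+h)^{m_h(\pi)}$ and a polynomial in $t$ which is positive on the real
line. In particular, Conjecture~{\em\ref{conj}} holds for $\pi$.
\end{thm}

\begin{proof}
The polynomial $\Psi_\pi(\tau,t)$ is invariant under reflection of $\pi$, as one sees
by reversing the variables and replacing $\om$ by $\om^{-1}$ in \eqref{base} and
\eqref{exch}. So we may take $\pi=H(i,j)$. The hook is a single rim, with end labels
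$i$ and $j$ and smallest label $j$. By Lemma~\ref{rim}, the linear factors in
\eqref{fact} are the predicted ones. It remains to show that $R=R_{k,d}$ is positive
on the real line.

Suppose first that $-d-1<s<1$. Let $\E$ denote the average with respect to the
probability density on $(0,1)$ proportional to $y^{s+d}(1-y)^{-s}$. Euler's beta
integral gives
\[
\E\big[y^{m+e}(1-y)^e\big]=\frac{(s+d+1)_{m+e}\,(1-s)_e}{(d+2)_{m+2e}}.
\]
Therefore \eqref{R} can be written as
\begin{equation}\label{avg}
(d+1)!\,R(s)=\E\bigg[\sum_{e=0}^k\big(\tau^2y(1-y)\big)^e\,S_{k-e}(\tau^2y)\bigg],
\qquad S_h(x)=\sum_{m=0}^h\frac{(s+d)_m}{m!}\,x^m .
\end{equation}
We claim that $S_h(x)>0$ for $0\le x<1$. This is clear if $s+d\ge0$. If $-1<s+d<0$,
then all terms of the binomial series of $(1-x)^{-s-d}$ other than the constant one
are non-positive, and hence $S_h(x)\ge(1-x)^{-s-d}>0$. As $\tau\le1$, the claim and
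\eqref{avg} imply that $R(s)>0$.

At $s=-d-1$ only the term $m=e=0$ of \eqref{R} is non-zero, and at $s=1$ only the
terms with $e=0$ are. These terms are positive. So $R>0$ on the closed interval
$[-d-1,1]$.

The right-hand side of \eqref{diff} is positive for all real $s$. If $s\ge1$, then
\eqref{diff} shows that $R(s-1)>0$ implies $R(s)>0$. If $s\le-d$, it shows that
$R(s)>0$ implies $R(s-1)>0$. Induction in both directions completes the proof.
\end{proof}

\section{Sharpness of the conjecture}\label{secsharp}

We first show that the bound on $\tau$ in Theorem~\ref{hook} is the best possible.
Here $\tau$ is a fixed real number, so the result says nothing against a
factorisation in which $\tau$ is an indeterminate.

\begin{thm}\label{fail}
Let $\tau>1$ and $1\le j\le i$ be fixed. For all sufficiently large $n$, the
polynomial $\Psi_{H(i,j)}(\tau,t)$ has at least two roots in the open interval
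$-i-1<t<-i$.
\end{thm}

\begin{proof}
The interval corresponds to $-d-1<s<-d$, and $k\to\infty$ as $n\to\infty$. By
\eqref{R}, the polynomial $R_{k,d}$ is positive at both ends. At the midpoint
$s=-d-\frac12$, all terms of \eqref{avg} with $m\ge1$ are negative. We keep only the
one with $(m,e)=(k,0)$, and we use $y(1-y)\le\frac14$ in the terms with $m=0$. This
gives
\[
(d+1)!\,R_{k,d}\big(-d-\tfrac12\big)\le\sum_{e=0}^k\Big(\frac{\tau^2}4\Big)^e
+\tau^{2k}\,\frac{(-\frac12)_k\,(\frac12)_k}{k!\,(d+2)_k}.
\]
By Stirling's formula, the last term is asymptotic to $-c\,\tau^{2k}k^{-d-3}$ with
$c>0$. Since $\tau^2>\max(1,\tau^2/4)$, the right-hand side is negative for large
$k$. So $R_{k,d}$ changes sign in each half of the interval.
\end{proof}

At the threshold $\tau=1$, roots approach the real axis without reaching it.

\begin{thm}\label{acc}
Let $\pi_k=UD\,U^kD^k\,UD$. As $k\to\infty$, the polynomial $A_{\pi_k}(t)$ has a
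pair of roots
\[
t=-\frac12\pm\frac{\pi\ii}{\log k}+o\Big(\frac1{\log k}\Big).
\]
\end{thm}

\begin{proof}
We have $i=j=1$, $d=0$, $\tau=1$ and $s=t+1$. All estimates below are uniform for
complex $s$ with $|s-\frac12|\le\frac14$. Let $\sigma$ be the real part of $s$.

For $m\ge1$, the term of \eqref{R} with $e=0$ is
\[
\frac{(s)_m\,(s+1)_m}{m!\,(m+1)!}=\frac{m^{2s-2}}{\Gamma(s)\Gamma(s+1)}+O(m^{2\sigma-3}).
\]
For $e\ge1$, the beta integral bounds the modulus of the term of index $(m,e)$ by a
constant times
\[
\frac{|(s)_m|}{m!}\;4^{-e}\int_0^1y^m(1-y)^{1-\sigma}\,dy
=O\big(4^{-e}(m+1)^{2\sigma-3}\big).
\]
As $2\sigma-3\le-\frac32$, all these error terms have a bounded sum. For the same
reason, $\sum_{m\le k}m^{2s-2}$ differs from the corresponding integral by a bounded
amount. Hence
\[
R_{k,0}(s)=\frac1{\Gamma(s)\Gamma(s+1)}\int_1^kx^{2s-2}\,dx+O(1).
\]
It follows that, uniformly for $\zeta$ in compact subsets of $\mathbb C$,
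\[
\lim_{k\to\infty}\frac1{\log k}\,R_{k,0}\Big(\frac12+\frac\zeta{\log k}\Big)
=\frac{\exp(2\zeta)-1}{\pi\zeta}.
\]
The limit is an entire function with simple zeros at $\zeta=\pm\pi\ii$. The
assertion now follows from Hurwitz's theorem and \eqref{fact}.
\end{proof}

\section{Proof of the conjecture for two rows and for the quartics}\label{secother}

Since rectangles are known, we may assume that the two rows have different lengths.

\begin{thm}\label{tworow}
Let $a>c\ge1$, and let $\pi$ be the matching of size $a+1$ with $Y(\pi)=(a,c)$. Put
$M=t+a$ and $\delta=a-c+1$. Then
\[
A_\pi(t)=\binom M{c-1}\binom{M-1}{a-1}
\frac{(M-c+1)(\delta M-c)+\delta c(a+1)}{c\,a\,(a+1)}.
\]
Conjecture~{\em\ref{conj}} holds for $\pi$.
\end{thm}

\begin{proof}
Let $t\ge0$ be an integer, and put $N=M-1$. The letters $U$ of $(\pi)_t$ are in
positions $1,\dots,N$, $N+c+1$ and $N+a+2$. We apply Theorem~\ref{phi} to $(\pi)_t$.
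Suppose that a matching $\sigma$ with diagram $(a',c')$ has a non-zero coefficient.
Since $u_{-1}=0$, every little arch of $\sigma$ starts in one of the listed
positions. The last one starts at $N+a'+2$, so $a'=a$ or $a'=c-1$.

If $c'<a'$, then a little arch also starts at $N+c'+1$. This forces $c'=c$, and hence
$a'=a$. The only other possibility is $c'=a'=c-1$, and then the arch
$\{N+c,N+c+3\}$ contributes the factor $u_{-1}=0$. Thus $\sigma=(\pi)_t$.

Extracting the coefficients in the first $N$ variables, we find that $A_\pi(t)$ is
the coefficient of $x^cy^{a+1}$ in $(y-x)(1+y+xy)(1+x)^N(1+y)^N$. With
$b_l=\binom Nl$, this is
\[
b_c(b_a+b_{a-1})+b_{c-1}(b_{a-1}-b_a-b_{a+1})-b_{c-2}b_a,
\]
which simplifies to the stated formula.

The two binomial coefficients vanish at $-t=a-c+2,\dots,a$ and at $-t=1,\dots,a-1$,
respectively. These are the intervals that Lemma~\ref{rim} assigns to the inner and
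the outer rim. The quadratic factor is $\delta$ times
$(M-c+1)(M-c/\delta)+c(a+1)$. Both $c-1$ and $c/\delta$ lie in $[0,c]$, so this is
at least $c(a+1)-c^2/4>0$.
\end{proof}

We turn to the quartics. For positive integers $p,q,r$, let
\[
\alpha_{p,q}=U^qD^q\,U^{p+1}D^2UD^p,\qquad \beta_{p,r}=U^{p+1}D^2UD^p\,U^rD^r .
\]
Their diagrams are $(q+2,q^{p+1})$ and $((p+2)^r,2)$. The matchings
$(\alpha_{p,q})_r$ and $(\beta_{p,r})_q$ are rotations of each other, and their FPLs
were counted in \cite[Theorem~4.2]{CK}. Put $P=p+1$, $x=P+q+1$ and $y=P+r$. Then the
result is
\begin{equation}\label{CKf}
A_{\alpha_{p,q}}(r)=A_{\beta_{p,r}}(q)=\frac{(P+1)\,V}{2\,x(x+1)\,y(y+1)}
\prod_{i=1}^{p+2}\prod_{j=1}^q\frac{r+i+j-1}{i+j-1},
\end{equation}
where
\begin{multline*}
V=P(x+1)y\big(p(y+1)+pq+3qr\big)+2pq\,x(x+1)y+2Pr\,(x+1)y(y+1)\\
+(P+2)\,r(r-1)\,y(y+1)+P\,q(q+1)\,x(x+1).
\end{multline*}
(This is the sum of the six terms obtained in the proof in \cite{CK}. The condensed
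formula in the arXiv version of that paper has $4qr$ in place of $3qr$, a misprint.)
The double product is MacMahon's formula, and is symmetric in $q$ and $r$.

\begin{thm}\label{quartic}
Conjecture~{\em\ref{conj}} holds for all $\alpha_{p,q}$ and all $\beta_{p,r}$.
\end{thm}

\begin{proof}
The matchings $\alpha_{p,1}$ and $\beta_{p,1}$ are covered by Theorems~\ref{hook}
and~\ref{tworow}. So we assume $q\ge2$ for $\alpha_{p,q}$, and $r\ge2$ for
$\beta_{p,r}$.

We begin with the linear factors. Replacing the subword $U^{p+1}D^2UD^p$ by
$U^{p+2}D^{p+2}$ gives a matching with rectangular diagram, whose polynomial is the
double product in \eqref{CKf}. Only three arches are changed. Comparing them, we see
that the replacement raises $m_h$ by one for $h=p+1,p+2$ in the case of
$\alpha_{p,q}$, and for $h=p+2,p+3$ in the case of $\beta_{p,r}$. The other $m_h$
stay the same. This accounts exactly for the denominators $y(y+1)$ and $x(x+1)$,
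respectively. It remains to prove that $V>0$.

(1) Consider $\alpha_{p,q}$, so that $y$ is an arbitrary real number. Substituting
$r=y-P$ gives
\[
V=(P+2)y^4+2Pq\,y^3+\big(Pq(2P+3q+7)-P-2\big)y^2+Ly+K,
\]
where
\begin{align*}
L&=q\big(2(P-1)q^2+(2P^2+P-6)q-2P^2-5P-4\big),\\
K&=Pq(q+1)(P+q+1)(P+q+2).
\end{align*}
We have $(P+2)y^4+2Pqy^3+Pq^2y^2\ge0$ and $3Pq\ge P+2$. Hence $V\ge Jy^2+Ly+K$, with
$J=2Pq(P+q+2)$. The quotient $L/q$ increases with $q$ for $q\ge1$, and lies between
$-2P-12$ and $qJ$. Since $J\ge2P+12$, we get $|L|\le qJ$. Finally $q^2J<4K$, so that
$L^2<4JK$ and $V>0$.

(2) Consider $\beta_{p,r}$, so that $x$ is an arbitrary real number. Substituting
$q=x-P-1$ gives
\[
V=x(x+1)\,G+y\,r(r-1)\big(2P(x+1)+(P+2)(y+1)\big),
\]
where
\[
G=P(x-1)(x-2)+2(P-1)rx+(2P^2-P+2)r+3Pr^2 .
\]
As $r\ge2$, the coefficient of $x$ in $G$ has modulus at most $2Pr$. Completing the
square, we obtain $G\ge2Pr^2+(2P^2-P)r\ge Pry$. In particular $V>0$ for $x\ge0$.

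If $x\le-1$, put $z=x+1$. Then $x(x+1)\ge z^2$, and so
\[
V\ge ry\big(Pz^2+2P(r-1)z+(r-1)(P+2)(y+1)\big).
\]
This is positive, because $P(r-1)<(P+2)(y+1)$.

If $-1<x<0$, then $x(x+1)\ge-\frac14$ and
$G\le6P+(2P^2-P+2)r+3Pr^2\le3Pr(y+1)$. Hence
\[
V\ge r(y+1)\big(y(r-1)(P+2)-\tfrac34P\big)>0.\qedhere
\]
\end{proof}

\end{document}
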